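\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dLCHP}{\ensuremath{\mathsf{dL}_{\mathrm{CHP}}}}
\newcommand{\Init}{\mathit{Init}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\mon}{mon}

\begin{document}

\title{A Decidable Dichotomy for Compositional Proofs about Communicating Hybrid Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Decidable Dichotomy for Compositional Proofs}
\institute{}
\maketitle

\begin{abstract}
This paper determines which invariants of parallel hybrid systems can always be proved compositionally. Compositional calculi use local assertions that link the state of one component to the communication history. Their completeness rests on undecidable assertion logics, whereas provers work in real arithmetic. For invariants $I(x,y)$ of real arithmetic, we prove a dichotomy. If $I$ does not contain arbitrarily large copies of the relation~$\neq$, then every system with inductive invariant $I$ has a contract in real arithmetic over finitely many history variables, whatever its dynamics. Otherwise, some system with inductive invariant $I$ has no contract, even with arbitrary history variables, circular assumptions, and quantification over the positions of the history. It is decidable which case holds. More generally, we decide whether a semialgebraic predicate holds on all increasing tuples of arbitrarily long point sequences. This makes Erd\H{o}s--Szekeres-type statements decidable in every dimension, answering a question of Bukh and Matou\v{s}ek.
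\end{abstract}

\section{Introduction}

\begin{figure}[t]
\[
\frac{\begin{array}{c}
J_\alpha(x,f(h))\to[\alpha]J_\alpha(x,f(h))\qquad
J_\beta(y,f(h))\to[\beta]J_\beta(y,f(h))\\[2pt]
J_\alpha(x,z)\wedge J_\beta(y,z)\to I(x,y)
\end{array}}
{J_\alpha(x,f(h))\wedge J_\beta(y,f(h))\to[\alpha^*\parallel\beta^*]\,I(x,y)}
\]
\caption{A compositional proof of $I$. Do suitable $f$, $J_\alpha$, and $J_\beta$ exist?}
\label{fig:rule}
\end{figure}

Safety of a parallel hybrid system relates the states of its components, yet a compositional proof inspects one component at a time. The dynamic logic of communicating hybrid programs \dLCHP{} bridges this gap with the communication history. The uniform substitution calculus of Brieger, Mitsch, and Platzer \cite{BMP23} needs just one axiom for this, the parallel injection $[\alpha]\psi\to[\alpha\parallel\beta]\psi$, and a later calculus built on the same axiom is relatively complete \cite{BMP24}. That completeness result uses an undecidable assertion logic, which can describe all runs of a component. It does not say whether a component can be \emph{abstracted}.

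The proofs one hopes to give to a prover look like Fig.~\ref{fig:rule}. Finitely many real history variables $f(h)$ summarize the communication $h$, and formulas of real arithmetic relate them to the local states $x$ and $y$. The monolithic alternative is one inductive invariant $I(x,y)$ of the product system. When does the monolithic proof guarantee a compositional one? For finite-state systems it always does \cite{GPB02}. This paper gives the exact answer for real-valued state.

The answer depends on a single parameter. The \emph{breadth} of $I$ is the supremum of all $n$ for which there are states $a_1,\dots,a_n$ and $b_1,\dots,b_n$ such that $I(a_i,b_j)$ holds exactly if $i\neq j$.
\begin{enumerate}[label=(C\,\Roman*),leftmargin=*]
\item If the breadth is finite, everything that one component needs to know about the other fits into finitely many reals. Every system with inductive invariant $I$ then has a proof as in Fig.~\ref{fig:rule}. This extends to tree-shaped networks, and the proof is computable if the steps of the system are definable in real arithmetic.\label{c:pos}
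\item If the breadth is infinite, some system with inductive invariant $I$ has no such proof. This remains so if $f$ is an arbitrary function and the assertions may quantify over all positions of the history.\label{c:neg}
\end{enumerate}
Polynomial equations and convex polyhedra fall under \ref{c:pos}. The separation $|x-y|\ge1$ on the line falls under \ref{c:neg}. The tracking bound $\|x-y\|\le1$ in the plane falls under \ref{c:pos} for the maximum norm and under \ref{c:neg} for the Euclidean norm.

The dichotomy is also decidable. Tarski's algorithm tests whether the breadth exceeds a given number, but gives no point at which to stop testing. The missing step is an instance of a problem in discrete geometry: decide whether a semialgebraic predicate holds on all increasing tuples of arbitrarily long sequences in $\R^d$. Bukh and Matou\v{s}ek \cite{BM14} solved it for $d=1$ and left higher dimensions open. We solve it for all $d$.

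\section{Contracts for Communicating Hybrid Programs}

This section fixes the systems, the contracts, and the parameter that relates them. \emph{Real arithmetic} is the first-order logic of $(\R,+,\cdot,<)$ with rational coefficients, and sets definable in it are called \emph{semialgebraic}. It has effective quantifier elimination \cite{BPR06}. The proofs for this section are in Appendix~\ref{app:pos}.

\subsection{Programs and Components}

Communicating hybrid programs (CHPs) \cite{BMP23} are built from assignments, tests, differential equations, sending $\mathit{ch}!\theta$, and receiving $\mathit{ch}?x$ by sequence, choice, repetition, and parallel composition. Parallel programs bind disjoint state variables. They agree on the global time and on their joint communication, which the trace variable $h$ records. The formula $[\alpha]\psi$ says that $\psi$ holds after all runs of $\alpha$. Parallel injection applies if $\psi$ mentions no state variable bound by $\beta$ and no channel that $\beta$ uses without $\alpha$. Only the following abstraction of CHPs is needed.

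\begin{definition}[Components]
A \emph{component} over a set $E$ of events has a state space $\R^n$, a set $\Init$ of initial states, and a step relation $\xrightarrow{e}$ on states for each $e\in E$. It is \emph{semialgebraic} if $E=\R^\ell$ and both $\Init$ and $\{(x,e,x')\mid x\xrightarrow{e}x'\}$ are semialgebraic. A formula $I(x,y)$ of real arithmetic is \emph{inductive} for components $\alpha,\beta$ if it holds on $\Init_\alpha\times\Init_\beta$, and $I(x,y)$, $x\xrightarrow{e}x'$, and $y\xrightarrow{e}y'$ imply $I(x',y')$.
\end{definition}

Consider a CHP $\alpha^*\parallel\beta^*$ whose bodies have disjoint state variables and the same channels. Suppose every finished iteration communicates the same positive number of times and ends at the time of its last communication. Then the iterations pair up, and the bodies are components. An event is the start time of an iteration together with its timestamped messages. The bodies may contain arbitrary differential equations and communication-free loops.

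\begin{example}\label{ex:convoy}
A leader at position $x$ reports lower bounds on its position. A follower at position $y$ moves only while it is behind the last report $m$:
\begin{align*}
\alpha&\equiv v:=*;\ ?(v\ge0);\ \{x'=v\};\ p:=*;\ ?(p\le x);\ \mathit{ch}!p\\
\beta&\equiv w:=*;\ \{y'=w\ \&\ y\le m\};\ \mathit{ch}?m
\end{align*}
If $x\ge0$ and $y=m=0$ initially, then $y\le x\wedge m\le x$ is inductive.
\end{example}

\subsection{Contracts}

The positive result produces contracts of a restrictive kind, and the negative result excludes contracts of a liberal kind.

\begin{definition}[Arithmetic contracts]\label{def:arith}
A \emph{monitor} consists of $z_0\in\R^d$ and a function $\delta:\R^d\times E\to\R^d$. An \emph{arithmetic contract} for $\alpha,\beta$ and $I$ is a monitor with formulas $J_\alpha(x,z)$ and $J_\beta(y,z)$ of real arithmetic such that, for all values of the variables,
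\begin{align}
&x\in\Init_\alpha\text{ implies }J_\alpha(x,z_0),\tag{init}\\
&J_\alpha(x,z)\text{ and }x\xrightarrow{e}x'\text{ imply }J_\alpha(x',\delta(z,e)),\tag{step}\\
&J_\alpha(x,z)\text{ and }J_\beta(y,z)\text{ imply }I(x,y),\tag{join}
\end{align}
and \textup{(init)} and \textup{(step)} hold for $\beta$ as well.
\end{definition}

If $f(h)$ is the state of the monitor after history $h$, then (step) and (join) give the premises of Fig.~\ref{fig:rule}. Its conclusion follows by loop induction, two parallel injections, and monotonicity. In Example~\ref{ex:convoy}, one can start from $z=0$, update $z:=\max(z,p)$, and take $J_\alpha\equiv z\le x$ and $J_\beta\equiv y\le z\wedge m\le z$.

For $E=\R^\ell$, a \emph{trace assertion} about a history $h\in E^*$ is a first-order formula over real and integer variables with two kinds of atoms. One kind are Presburger atoms in the integer variables and the length $|h|$. The other are polynomial sign conditions in the real variables and the coordinates of events $h[i]$, where $i$ is an integer variable and $h[i]=0$ out of range. Over one channel, these correspond to the symbol-free \dLCHP{} formulas without modalities and trace quantifiers.

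\begin{definition}[First-order contracts]\label{def:fo}
A \emph{first-order contract} for $\alpha,\beta$ and $I$ consists of an arbitrary function $f:E^*\to\R^d$ and trace assertions $J_\alpha(x,z,h)$ and $J_\beta(y,z,h)$ such that:
\begin{enumerate}
\item if $\alpha$ reaches $x$ and $\beta$ reaches $y$ from initial states with the same history $h$, then $J_\alpha(x,f(h),h)$ and $J_\beta(y,f(h),h)$ hold;
\item for all $x,y,h$, these two assertions together imply $I(x,y)$.
\end{enumerate}
\end{definition}

Every arithmetic contract yields a first-order contract. Definition~\ref{def:fo} only asks that the local assertions are true in the parallel system, regardless of how this is shown. It therefore covers the postconditions obtained from any sound assumption-commitment rule \cite{MC81,dR01}, with arbitrary assumptions and commitments.

\subsection{Breadth}

\begin{definition}[Breadth]
A \emph{co-matching} of size $n$ in $I$ consists of pairs $(a_1,b_1),\dots,(a_n,b_n)$ such that $I(a_i,b_j)$ iff $i\neq j$. The \emph{breadth} of $I$ is the supremum of the sizes of its co-matchings.
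\end{definition}

\begin{proposition}[Invariants of finite breadth]\label{prop:breadth}
Polynomial equations $p(x,y)=0$ and comparisons $g(x)\le g'(y)$ and $g(x)<g'(y)$ have finite breadth. If $I$ and $I'$ have finite breadth, so do $I\wedge I'$ and $\varphi(x)\wedge\psi(y)\to I$.
\end{proposition}

Thus an invariant has finite breadth if, for each pair of control modes, it is a conjunction of polynomial equations and linear inequalities.

\begin{example}\label{ex:infinite}
The formula $|x-y|\ge1$ has the co-matchings $a_i=b_i=i$. For the Euclidean bound $\|x-y\|\le1$ in the plane, take distinct unit vectors $u_1,\dots,u_n$ and let $a_i=ru_i$ and $b_i=-ru_i$. Then $\|a_i-b_j\|=r\|u_i+u_j\|$, so this is a co-matching if $r$ is slightly above $1/2$. Both formulas have infinite breadth.
\end{example}

\subsection{Magnitudes}

Limits are handled in extension fields. Throughout, $K$ ranges over the real closed fields that properly contain $\R$. They satisfy the same sentences of real arithmetic as $\R$. Write $a\ll b$ if $n|a|<|b|$ for all natural $n$. Nonzero $a,b\in K$ have the same \emph{magnitude} if neither $a\ll b$ nor $b\ll a$. The magnitudes $\mg(a)$ form a nontrivial divisible ordered abelian group $\Gamma$, with $\mg(ab)=\mg(a)+\mg(b)$, and $\mg(a)<\mg(b)$ iff $a\ll b$.

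\begin{lemma}[Scales]\label{lem:scales}
Let $U\subseteq K$ be a finite-dimensional real vector space. Any choice of one positive element of $U$ for each magnitude occurring in $U$ is a basis $t_1\gg\dots\gg t_p$ of $U$.
\end{lemma}

\section{Compositionality of Invariants}\label{sec:dichotomy}

This section establishes \ref{c:pos} and \ref{c:neg}. The proofs are in Appendices~\ref{app:pos} and~\ref{app:neg}.

\subsection{Contracts from Finite Breadth}

The set $P$ of states that $\alpha$ reaches with a given history can be arbitrarily complicated. The invariant only depends on which states of $\beta$ are compatible with it. Define
\[
P^\perp=\{y\mid P\times\{y\}\subseteq I\},\qquad
\cl(P)=\{x\mid\{x\}\times P^\perp\subseteq I\}.
\]
Call $P$ \emph{closed} if $P=\cl(P)$. The closed sets are the intersections of sections $I_y=\{x\mid I(x,y)\}$, including the empty intersection, and $\cl(P)$ is the least closed superset of $P$.

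\begin{lemma}[Finitely many parameters]\label{lem:closed}
If $I$ has finite breadth, one can compute a semialgebraic set $Z\subseteq\R^d$ and a formula $C(x,z)$ of real arithmetic such that $z\mapsto\{x\mid C(x,z)\}$ is a bijection from $Z$ onto the closed sets.
\end{lemma}

A monitor can therefore store a closed set and replace it, at each event, by the closure of its image. This works beyond two components. A \emph{network} is a finite tree whose nodes are components over the same events. Each event has a connected set of participants, and its step relation is the identity on all other nodes. For instance, a message may involve two neighbors while the passage of time involves all nodes. An invariant of the product is inductive if it holds initially and is preserved by joint steps.

An arithmetic contract for a network has one monitor per edge, which changes only on events in which both endpoints participate. It has one assertion per node, over the state of that node and the monitors of its edges. Each node satisfies (init) and (step), and the conjunction of all assertions implies $I$. Definition~\ref{def:arith} is the case of two nodes that participate in all events.

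\begin{theorem}[Decomposition]\label{thm:pos}
Let $I$ be inductive for a network. Suppose that, for each edge, $I$ has finite breadth as a relation between the states on the two sides of that edge. Then the network has an arithmetic contract for $I$. Its assertions are computable from $I$ and the tree alone. If the components and the participation of nodes in events are semialgebraic, then the monitors are semialgebraic and computable too.
\end{theorem}

In the semialgebraic case, all proof obligations are valid formulas of real arithmetic, so no undecidable oracle is involved. In general, the monitors are first-order definable from the initial sets, the step relations, and participation.

For algebraic systems, the invariant need not be supplied. Suppose the joint step of two components is a hybrid program $\gamma$ whose tests and evolution domains are polynomial disequations. Then $[\gamma^*]\,p=0$ is equivalent to a polynomial equation \cite{PT18}. By Proposition~\ref{prop:breadth} and Theorem~\ref{thm:pos}, every true safety property $p=0$ of such a system has an arithmetic contract.

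\subsection{No Contracts from Infinite Breadth}

Let $I$ have infinite breadth. We construct semialgebraic components $\alpha_I,\beta_I$ on the state spaces of $I$. Their initial states form one pair in $I$ with algebraic coordinates. There are two kinds of events, encoded as real vectors.
\begin{itemize}
\item $\mathit{spawn}(a,b)$ is enabled if $I(a,b)$. Component $\alpha_I$ jumps to $a$, or stays at $x$ provided $I(x,b)$. Component $\beta_I$ jumps to $b$, or stays at $y$ provided $I(a,y)$.
\item $\mathit{swap}(a,b,a',b')$ is enabled if $(a,b),(a',b')$ is a co-matching. Component $\alpha_I$ moves from $a$ to $a'$ or from $a'$ to $a$, or stays at $x$ provided $I(x,b)\wedge I(x,b')$. Component $\beta_I$ moves from $b$ to $b'$ or from $b'$ to $b$, or stays at $y$ provided $I(a,y)\wedge I(a',y)$.
\end{itemize}
Both are bodies of CHPs. The first picks an enabled event and sends its coordinates over one channel, with positive delays. The second receives them. Both then update their state by tests and assignments and clear their scratch variables. The timestamps have no effect on the steps.

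Spawning lets $\alpha_I$ be in many places at once, and swapping makes each place depend on a separate parity of the history. Trace assertions cannot compute parities, and finitely many history variables can tell them too few.

\begin{theorem}[Obstruction]\label{thm:neg}
If $I$ has infinite breadth, then $I$ is inductive for $\alpha_I,\beta_I$, but these components have no first-order contract for $I$.
\end{theorem}

Theorems~\ref{thm:pos} and~\ref{thm:neg} combine into the following characterization. Invariants with these properties are called \emph{compositional}.

\begin{theorem}[Dichotomy]\label{thm:main}
For a formula $I(x,y)$ of real arithmetic, the following are equivalent:
\begin{enumerate}
\item $I$ has finite breadth.
\item All components for which $I$ is inductive have an arithmetic contract for $I$.
\item All semialgebraic components for which $I$ is inductive have a first-order contract for $I$.
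\end{enumerate}
\end{theorem}

Hence every notion of contract between Definitions~\ref{def:arith} and~\ref{def:fo} yields the same compositional invariants. The theorem classifies invariants and not individual systems. A particular system may have a contract although its invariant has infinite breadth.

\section{Deciding Compositionality}\label{sec:decide}

Infinite breadth is a special case of the following property. The proofs for this section are in Appendix~\ref{app:decide}.

\begin{definition}[Unbounded predicates]
Let $\Phi(u_1,\dots,u_k)$ be a formula of real arithmetic with $u_s\in\R^d$. A \emph{$\Phi$-sequence} is a sequence $(u_i)$ with $\Phi(u_{i_1},\dots,u_{i_k})$ for all $i_1<\dots<i_k$. The predicate $\Phi$ is \emph{unbounded} if it has $\Phi$-sequences of every finite length.
\end{definition}

Dummy arguments do not affect unboundedness, so assume $k\ge3$. The algorithm has two stages. The first replaces polynomial conditions by linear conditions on magnitudes. The second reduces linear conditions to finitely many order patterns.

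A sequence $(u_i)_{i\in\Q}$ in $K^d$ is \emph{indiscernible} if every formula of real arithmetic with real parameters has the same truth value at all increasing tuples from it. By Ramsey's theorem and compactness, every unbounded $\Phi$ has an indiscernible $\Phi$-sequence in some $K$ \cite{EM56}. Call the indices in $(0,1)$ \emph{inner}. The inner part stays indiscernible if formulas may use the other elements as parameters. Comparisons of magnitudes are determined by countably many formulas, so they too agree on all increasing tuples.

\subsection{From Polynomial to Linear Predicates}

The sign of a sum can be read off its largest term unless terms cancel. The following coordinates rule out cancellation.

\begin{lemma}[Separating coordinates]\label{lem:coords}
Let $(w_i)_{i\in\Q}$ be an indiscernible sequence of nonzero vectors in $K^M$. There are $r\le M$, a matrix $B\in K^{M\times r}$, and linear forms $q=(q_1,\dots,q_r)$, all definable from the non-inner elements, such that for inner $i<j$ and $a<a'$,
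\[
w_i=Bq(w_i),\qquad q(w_i)\in K_{>0}^r,\qquad
\frac{q_{a'}(w_i)}{q_a(w_i)}\ll\frac{q_{a'}(w_j)}{q_a(w_j)}.
\]
\end{lemma}

Write $\Phi$ as a Boolean combination of sign conditions on polynomials $P$ of degree at most $D$. Let $\mon(u)\in K^M$ list all monomials in $u$ of degree at most $D$, including $1$. Each $P$ is a multilinear form in $\mon(u_1),\dots,\mon(u_k)$. So whenever $\mon(u_s)=Bq^s$ for an $M\times r$ matrix $B$ and vectors $q^s$,
\begin{equation}\label{eq:expand}
P(u_1,\dots,u_k)=\sum_{\bar a\in\{1,\dots,r\}^k}c_{P,\bar a}(B)\,q^1_{a_1}\cdots q^k_{a_k},
\end{equation}
with computable polynomials $c_{P,\bar a}$. For $\xi_1,\dots,\xi_k\in\Gamma^r$, let $\chi^r(B,\xi_1,\dots,\xi_k)$ state:
\begin{enumerate}[label=(\roman*)]
\item each $\xi_s$ is the vector of magnitudes of some $q\in K_{>0}^r$ with $Bq=\mon(u)$ for some $u\in K^d$;
\item for each $P$, either all $c_{P,\bar a}(B)$ vanish, or exactly one $\bar a$ with $c_{P,\bar a}(B)\ne0$ maximizes $\mg(c_{P,\bar a}(B))+\sum_s\xi_{s,a_s}$;
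\item $\Phi$ evaluates to true if each $P$ gets the sign of this maximizing coefficient, or the sign $0$ if all coefficients vanish.
\end{enumerate}

A formula is \emph{linear} if it is a Boolean combination of sign conditions on homogeneous linear forms with rational coefficients. It is satisfiable in $\Gamma$ iff it is satisfiable in $\R$, since all nontrivial divisible ordered abelian groups are elementarily equivalent.

\begin{lemma}[Linear description]\label{lem:linear}
Let $\chi(B,\xi)$ be a parameter-free first-order formula about $K$, $\Gamma$, and $\mg$, with free variables $B$ over $K$ and $\xi$ over $\Gamma$. One can compute rational polynomials $g_1,\dots,g_l$ and, for each sign vector $\sigma$, a linear formula $\chi_\sigma$ with the following property in every $K$. If $g_1(B),\dots,g_l(B)$ have signs $\sigma$ and $\gamma(B)$ lists the magnitudes of the nonzero ones, then $\chi(B,\xi)$ iff $\chi_\sigma(\gamma(B),\xi)$.
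\end{lemma}

Applying Lemma~\ref{lem:linear} to the formulas $\chi^r$ removes the field altogether.

\begin{proposition}[Reduction]\label{prop:reduce}
From $\Phi$ one can compute finitely many linear predicates such that $\Phi$ is unbounded iff one of them is.
\end{proposition}

\subsection{Linear Predicates}

Let $\Psi(\xi_1,\dots,\xi_k)$ be linear, with $\xi_s\in\R^m$. Each of its forms is a sum $\sum_s\lambda_s(\xi_s)$. Let $\Lambda$ be the set of all $\lambda_s$ that occur. A total preorder on pairs $(a,i)$ is \emph{uniform} if the comparison of $(a,i)$ with $(a',j)$ depends only on $a$, $a'$, and on whether $i<j$, $i=j$, or $i>j$.

\begin{definition}[Templates]
A \emph{template} consists of vectors $\omega_1,\dots,\omega_p\in\R^m$ with $p\le m+|\Lambda|$ and a uniform total preorder on $\{1,\dots,p\}\times\{1,\dots,k\}$. Let $\rho(a,i)$ be the rank of $(a,i)$ in this preorder, and put
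\[
\xi_i(T)=\sum_{a=1}^pT^{\rho(a,i)}\omega_a.
\]
The template is \emph{valid} if $\Psi(\xi_1(T),\dots,\xi_k(T))$ holds for all large real $T$.
\end{definition}

\begin{proposition}[Templates suffice]\label{prop:template}
A linear predicate is unbounded iff it has a valid template.
\end{proposition}

There are finitely many preorders to consider. For each, the existence of vectors that make the template valid is a sentence of real arithmetic. Propositions~\ref{prop:reduce} and~\ref{prop:template} thus give an algorithm.

\begin{theorem}[Unboundedness is decidable]\label{thm:decide}
It is decidable whether a given formula of real arithmetic, of any arity and dimension, is unbounded.
\end{theorem}

\begin{corollary}[Compositionality is decidable]\label{cor:comp}
It is decidable whether a formula $I(x,y)$ of real arithmetic is compositional.
\end{corollary}

Predicates $\Phi_1,\dots,\Phi_l$ of arity $k$ on $\R^d$ form an \emph{Erd\H{o}s--Szekeres set} \cite{BM14} if, for every $n$, all sufficiently long sequences in $\R^d$ contain a $\Phi_j$-subsequence of length $n$ for some $j$.

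\begin{corollary}[Erd\H{o}s--Szekeres statements]\label{cor:es}
It is decidable, in every dimension, whether given semialgebraic predicates form an Erd\H{o}s--Szekeres set.
\end{corollary}

\section{Related Work}

Assumption-commitment reasoning \cite{MC81,dR01} and its hybrid version in \dLCHP{} \cite{BMP23,BMP24} are complete relative to expressive assertion logics. Unlike these results, Theorem~\ref{thm:main} fixes the assertion language and determines how far it reaches. It shows that trace quantifiers and modalities cannot both be dropped from local assertions, even for systems with a monolithic proof in real arithmetic. Unlike the auxiliary variables of Owicki and Gries \cite{OG76}, our history variables see only the communication. Lamport \cite{La98} argued that composition makes proofs harder, and Namjoshi \cite{Na13} asked why some protocols suit compositional methods better than others. Breadth answers this at the level of invariants of message-passing systems.

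For finite-state components, weakest assumptions exist and are computable \cite{GPB02}. Dardik and Kang \cite{DK25} infer local invariants in order to assemble a global one, which is the opposite direction to Theorem~\ref{thm:pos}. Clemente, Lasota, and Pi\'orkowski \cite{CLP20} give disjoint timed languages that no deterministic timed automaton separates, and decide separability for a fixed number of clocks. Unlike their work, which concerns a given pair of automata, this paper concerns all systems that share an invariant, and its lower bound does not restrict the history variables.

Several ingredients are adapted from elsewhere. Breadth is a classical parameter of lattices, studied for definable families in \cite{ADHMS16}. The monitor update is a best abstract transformer \cite{CC79}. The limit argument in Lemma~\ref{lem:closed} is a special case of the definability of types over the reals \cite{MS94}. The translation into circuits in Appendix~\ref{app:neg} follows the collapse results for constraint databases \cite{BL00}.

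Bukh and Matou\v{s}ek \cite{BM14} prove Corollary~\ref{cor:es} for $d=1$ by normalizing sequences to rapidly growing ones, an idea we use in Proposition~\ref{prop:template}. We know of no earlier solution for $d>1$. Lemma~\ref{lem:coords} is a form of P\'or's universality theorem for vector sequences \cite{Po18}, which builds on \cite{BLN17}. We include a short proof. The new step is to apply it to the vectors of monomials and to describe the attainable magnitudes by quantifier elimination for valued fields \cite{CD83}. Ramsey quantifiers in linear arithmetic \cite{BGLZ24} ask for one infinite clique, which differs from asking for arbitrarily long finite sequences.

\section{Conclusion}

This paper characterized the invariants of real arithmetic that parallel injection can always establish from finitely many history variables. They are the invariants of finite breadth, and an algorithm recognizes them. For these invariants the local assertions depend on the invariant alone, so a prover can generate them without additions to its kernel. For every other invariant, some system defeats all first-order contracts.

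Two questions remain. We give no complexity bound for the decision procedure. And for flows that are not semialgebraic, the monitors of Theorem~\ref{thm:pos} are definable but are not shown to be hybrid programs themselves.

\appendix

\section{Details of the Decomposition}\label{app:pos}

This appendix proves the basic facts about breadth and magnitudes and then constructs the contracts.

\begin{proof}[of Proposition~\ref{prop:breadth}]
For a co-matching of $p(x,y)=0$, the matrix $(p(a_i,b_j))_{i,j}$ is diagonal and invertible. Its rank is at most the number of monomials of $p$. A co-matching of size two of $g(x)\le g'(y)$ would give $g(a_1)\le g'(b_2)<g(a_2)\le g'(b_1)<g(a_1)$, and likewise for the strict comparison. In a co-matching of $I\wedge I'$, the pairs violating $I$ form a co-matching of $I$ and the others form one of $I'$. In a co-matching of $\varphi(x)\wedge\psi(y)\to I$, all $a_i$ satisfy $\varphi$ and all $b_i$ satisfy $\psi$, so it is a co-matching of $I$.\qed
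\end{proof}

\begin{proof}[of Lemma~\ref{lem:scales}]
Elements of distinct magnitudes are linearly independent over $\R$, so finitely many magnitudes occur. If $u\in U$ has the magnitude of $t_a$, then $u/t_a$ is bounded by a natural number and hence infinitely close to some $c\in\R$. So $u-ct_a$ is zero or has smaller magnitude. By induction, the $t_a$ span $U$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:closed}]
A bound $b\ge1$ on the breadth is found by deciding, for $b=1,2,\dots$, whether a co-matching of size $b+1$ exists. Every nonempty finite family of sections $I_y$ has the same intersection as $b$ of its members, with repetitions allowed. Indeed, take a minimal subfamily with that intersection. For each of its members, some point lies in all the others but not in that one, and these points give a co-matching.

Let $P=\bigcap_{y\in Q}I_y$ with $Q\ne\emptyset$. For each real point $x$, impose on unknowns $y_1,\dots,y_b$ the condition $\bigwedge_iI(x,y_i)$ if $x\in P$, and its negation if $x\notin P$. Any finitely many of these conditions are satisfiable in $\R$: pick a nonempty finite subset of $Q$ that excludes the relevant points $x\notin P$, and reduce it to $b$ members. By compactness, some $K$ contains $y_1,\dots,y_b$ that satisfy all conditions.

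Write $I$ without quantifiers, and let $\mon(x)$ list the $M$ monomials in $x$ up to its degree. Each polynomial in $\bigwedge_iI(x,y_i)$ has the form $c\cdot\mon(x)$ with $c\in K^M$. By Lemma~\ref{lem:scales}, $c=\sum_{a\le p}t_a\lambda_a$ with $p\le M$, $t_1\gg\dots\gg t_p>0$, and $\lambda_a\in\R^M$. At a real point $x$, the polynomial has the sign of the first nonzero number $\lambda_a\cdot\mon(x)$, and vanishes if there is none. Pad the $\lambda_a$ with zero vectors and rewrite all sign conditions in this way. The result is a formula $C(x,z)$ that depends only on $I$ and $b$, where $z$ collects the vectors $\lambda_a$. Some value of $z$ defines $P$. One more parameter covers the empty intersection.

That $z$ defines a closed set, and that two parameters define the same set, are formulas of real arithmetic. Semialgebraic choice \cite[Chap.~6]{vdD98}, which is given by explicit formulas, selects one parameter for each closed set. These form $Z$.\qed
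\end{proof}

\begin{proof}[of Theorem~\ref{thm:pos}]
Root the tree. For a node $u$, let $X_u$ be the product of the state spaces in its subtree, and view $I$ as a relation between $X_u$ and the remaining states. Closures of subsets of $X_u$ refer to this relation. Write $\post_e$ for the image under the joint step of the subtree. By the definition of closure,
\begin{equation}\label{eq:rect}
S\times Q\subseteq I\quad\text{implies}\quad\cl(S)\times Q\subseteq I.
\end{equation}

For each $u$ other than the root, the monitor of the edge above $u$ stores the code of a closed set $P_u\subseteq X_u$, as given by Lemma~\ref{lem:closed}. Initially, $P_u$ is the closure of the product of the initial sets in the subtree. If both endpoints participate in $e$, then $P_u$ is replaced by $\cl(\post_e(P_u))$. Values that are not codes remain unchanged. For the root, fix $P_u=I$, which is closed. The assertion $J_u$ at state $x$ says that the adjacent monitors hold codes and that
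\[
\{x\}\times\prod_cP_c\subseteq P_u,
\]
where $c$ ranges over the children of $u$. If all assertions hold, then by induction from the leaves the state of each subtree lies in $P_u$. At the root this gives (join).

For (init) and (step), we use that for closed $P\subseteq X_u$ and any $S_c\subseteq X_c$,
\begin{equation}\label{eq:close}
\{x\}\times\prod_cS_c\subseteq P\quad\text{implies}\quad\{x\}\times\prod_c\cl(S_c)\subseteq P.
\end{equation}
Indeed, the premise gives $\{x\}\times\prod_cS_c\times P^\perp\subseteq I$. Apply \eqref{eq:rect} to one child after the other, and then use $P=\cl(P)$. Taking the initial sets of the subtrees for the $S_c$ proves (init).

For (step), nothing in $J_u$ changes if $u$ does not participate in $e$. So let $u$ participate, let $J_u$ hold at $x$, let $x\xrightarrow{e}x'$, and mark the updated sets by primes. We claim $\post_e(P_u)\subseteq P_u'$. This holds by definition if $u$ has a participating parent. Otherwise all participants lie in the subtree of $u$, by connectedness. The other nodes then keep their states, so inductiveness gives $\post_e(P_u)\times P_u^\perp\subseteq I$, and $\post_e(P_u)\subseteq P_u=P_u'$. The claim yields
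\[
\{x'\}\times\prod_c\post_e(P_c)\subseteq\post_e(P_u)\subseteq P_u'.
\]
Moreover, $P_c'=\cl(\post_e(P_c))$ for every child. If $c$ participates, this is the update. If not, no node in its subtree participates, and both sides equal $P_c$. Now \eqref{eq:close} proves (step).

The assertions only use the formulas from Lemma~\ref{lem:closed}. Since codes are unique, the initial values and updates are first-order definable from the network. The remaining claims follow by quantifier elimination.\qed
\end{proof}

\section{Details of the Obstruction}\label{app:neg}

This appendix proves Theorem~\ref{thm:neg}. Circuits have negation gates and conjunctions and disjunctions of unbounded fan-in. We use two known facts. First, $s$ real polynomials of bounded degree in $d$ variables have $O(s^d)$ sign patterns \cite{BPR06}. Second, circuits $C$ of constant depth and size polynomial in $N$ satisfy
\begin{equation}\label{eq:hastad}
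\big|\mathbb{E}\,(-1)^{C(w)+w_1+\dots+w_N}\big|\le2^{-N^{\Omega(1)}}
\end{equation}
for uniformly random $w\in\{0,1\}^N$ \cite{Ha14}.

\begin{lemma}[Trace assertions are shallow]\label{lem:circuit}
For every trace assertion $\theta$ there is a constant $c$ with the following property. Let $(h_w)_w$ be histories of a common length $n\ge2$, indexed by bit vectors $w$, such that the event at each position depends on at most one bit of $w$. Then the truth of $\theta$ on $h_w$ is computed by one circuit of depth at most $c$ and size at most $n^c$. Its inputs are
\begin{enumerate}
\item bits of $w$,
\item sign conditions on real polynomials of degree at most $c$ in the free real variables, and
\item linear inequalities and congruences in the free integer variables, with coefficients and moduli bounded by $c$ and arbitrary constant terms.
\end{enumerate}
\end{lemma}
\begin{proof}
The proof is by induction on $\theta$. Presburger atoms and connectives are immediate. A polynomial atom reads boundedly many positions. It is a disjunction over the values of these positions, with one extra case for being out of range, and over the bits that determine the events there.

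For an existential quantifier, we give polynomially many test points, depending on the remaining free variables, that realize every attainable combination of truth values of the inputs. The quantifier then becomes a disjunction of copies of the circuit.

For a real variable, view each input polynomial as a polynomial in that variable. The test points are $0$, the roots of the nonzero polynomials, the roots shifted by $\pm1$, and the midpoints of two roots. A root is specified by its polynomial and its number in increasing order, and is $0$ by default.

For an integer variable $i$, let $D$ be a bounded common multiple of the moduli. Write each inequality that involves $i$ as $ai\ge t$ with $a\neq0$. The test points are $j$ and $\lfloor t/a\rfloor+j$ for $|j|\le D$. They suffice because each maximal interval on which the inequalities are constant is all of $\mathbb Z$ or has an endpoint within distance $1$ of some $\lfloor t/a\rfloor$.

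In both cases, the statement that an input holds at a test point has one of finitely many shapes, as a formula in the remaining free variables and in the real coefficients or constant terms involved. Quantifier elimination for real or Presburger arithmetic turns it into a Boolean combination of boundedly many admissible inputs, for a larger $c$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:neg}]
First, $I$ is inductive. If both components stay, it is preserved. If exactly one stays, the proviso for staying gives $I$. If both jump in a spawn, the enabling condition gives $I$. If both move in a swap, they start in $(a,b')$ or $(a',b)$ because $I$ holds, and end in the other of these pairs.

Suppose that $f,J_\alpha,J_\beta$ is a first-order contract. For numbers $m$ and $N$, take a co-matching $(a_{j,s},b_{j,s})$ indexed by $0\le j\le m$ and $s\in\{0,1\}$. Let $\mathit{swap}_j=\mathit{swap}(a_{j,0},b_{j,0},a_{j,1},b_{j,1})$. For $w\in\{0,1\}^{m\times N}$, the history $h_w$ begins with $\mathit{spawn}(a_{j,0},b_{j,1})$ for $j=1,\dots,m$. It continues with one event for each entry $w_{j,\nu}$, in a fixed order. This event is $\mathit{swap}_j$ if the entry is $1$, and $\mathit{swap}_0$ otherwise. Timestamps are chosen independently of $w$.

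Let $\pi_j$ be the parity of row $j$ of $w$. The components can jump at the $j$-th spawn, move at every $\mathit{swap}_j$, and stay at all other later events. So with $h_w$ they reach $a_{j,\pi_j}$ and $b_{j,1-\pi_j}$. If $\pi_j=1$, then $J_\alpha$ holds at $a_{j,1}$. If $\pi_j=0$, then $J_\beta$ holds at $b_{j,1}$, so $J_\alpha$ fails at $a_{j,1}$ because $I(a_{j,1},b_{j,1})$ is false. Thus
\begin{equation}\label{eq:parity}
J_\alpha(a_{j,1},f(h_w),h_w)\quad\text{iff}\quad\pi_j=1\qquad(1\le j\le m).
\end{equation}

Assume $m<N$, so that $|h_w|\le N^2$. Lemma~\ref{lem:circuit} gives circuits for the $m$ formulas $J_\alpha(a_{j,1},z,h_w)$, with $z\in\R^d$ free. Together they involve polynomially many polynomials in $z$. These have at most $N^\kappa$ sign patterns, where $\kappa$ depends only on $J_\alpha$. Fixing a pattern leaves circuits $C_1,\dots,C_m$ in $w$ alone. By \eqref{eq:parity}, for each $w$ the pattern of $f(h_w)$ gives $C_j(w)=\pi_j$ for all $j$. So some fixed pattern does so with probability at least $N^{-\kappa}$.

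Choose $m=\lceil(\kappa+1)\log_2N\rceil$. This probability equals
\[
2^{-m}\sum_{S\subseteq\{1,\dots,m\}}\mathbb{E}\,(-1)^{\sum_{j\in S}(C_j(w)+\pi_j)}.
\]
The sum modulo $2$ of at most $m=O(\log N)$ circuits still has constant depth and polynomial size, using a disjunctive normal form. For $S\neq\emptyset$, fix all rows except one in $S$ and apply \eqref{eq:hastad}. This gives $N^{-\kappa}\le N^{-\kappa-1}+2^{-N^{\Omega(1)}}$, which is false for large $N$.\qed
\end{proof}

\section{Details of the Decision Procedure}\label{app:decide}

This appendix proves the two stages of the algorithm and the corollaries.

\begin{proof}[of Lemma~\ref{lem:coords}]
Let $W\subseteq K^M$ be the $K$-span of all $w_i$, and let $r=\dim W$. Choose $r$ coordinates onto which $W$ projects isomorphically, and let $[\,\cdot\,]$ be the determinant in these coordinates. It is nonzero on some increasing $r$-tuple of the $w_i$. By indiscernibility it has the same sign on all of them, which we take to be positive by changing its sign if necessary.

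Fix indices $l_1<\dots<l_r<0$ and $1<o_1<\dots<o_{r-1}$, and define
\[
q_a(w)=[w_{l_1},\dots,w_{l_{a-1}},\,w,\,w_{o_a},\dots,w_{o_{r-1}}].
\]
These forms are positive at all inner $w_i$. Since $q_a(w_{l_b})$ is zero for $b<a$ and positive for $b=a$, they are coordinates on $W$. The matrix $B$ with $w=Bq(w)$ on $W$ is determined by the vectors $w_{l_b}$ and $q(w_{l_b})$, so it is definable from non-inner elements.

It suffices to prove the growth claim for $a'=a+1$. For $l_a\le i<j\le o_a$, let
\[
\langle i,j\rangle=[w_{l_1},\dots,w_{l_{a-1}},\,w_i,w_j,\,w_{o_{a+1}},\dots,w_{o_{r-1}}]>0.
\]
For inner $i$, put $\tau_i=q_{a+1}(w_i)/q_a(w_i)=\langle l_a,i\rangle/\langle i,o_a\rangle$. The three-term Pl\"ucker relation gives, for inner $i<j$,
\[
\tau_j-\tau_i=\frac{\langle l_a,o_a\rangle\,\langle i,j\rangle}{\langle i,o_a\rangle\,\langle j,o_a\rangle}>0.
\]
For $i_1<\dots<i_4$ in $[l_a,o_a]$, define the cross ratio
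\[
R(i_1,i_2,i_3,i_4)=\frac{\langle i_1,i_3\rangle\langle i_2,i_4\rangle}{\langle i_1,i_2\rangle\langle i_3,i_4\rangle}.
\]
For inner indices, the previous identity shows that it equals
\[
\frac{\tau_{i_3}-\tau_{i_1}}{\tau_{i_2}-\tau_{i_1}}\cdot\frac{\tau_{i_4}-\tau_{i_2}}{\tau_{i_4}-\tau_{i_3}},
\]
and both factors exceed $1$. Take five inner indices $i_1<\dots<i_5$. If $\tau_{i_4}-\tau_{i_3}\ge\tau_{i_3}-\tau_{i_2}$, the first factor of $R(i_2,i_3,i_4,i_5)$ is at least $2$. Otherwise, the second factor of $R(i_1,i_2,i_3,i_4)$ is. By indiscernibility, $R\ge2$ on all increasing quadruples in $[l_a,o_a]$. In particular, $\tau_j/\tau_i=R(l_a,i,j,o_a)\ge2$ for all inner $i<j$. Infinitely many indices lie between $i$ and $j$, so $\tau_i\ll\tau_j$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:linear}]
The theory of real closed fields with a proper convex valuation ring eliminates quantifiers in the language of ordered rings with comparison of valuations \cite{CD83}. The elimination is effective because the theory is recursively axiomatized. Each $K$ is a model, with $-\mg$ as its valuation.

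Every magnitude is attained by a positive element. So replace all variables over $\Gamma$ by positive variables over $K$, and their addition by multiplication. Let $y$ replace $\xi$, and eliminate quantifiers. The result is a Boolean combination of sign conditions and comparisons of magnitudes for finitely many polynomials $F=\sum_\mu g_{F,\mu}(B)\,y^\mu$. Take the $g_{F,\mu}$ as $g_1,\dots,g_l$. Let $G$ exceed all exponents, so that the weights $\sum_j\mu_jG^j$ of different $\mu$ are different.

Given $B$ and $\xi$, we may evaluate at any positive $y$ with magnitudes $\xi$. Start with one such $y$ and multiply each $y_j$ by $T^{G^j}$ for a large real $T$, which preserves magnitudes. In each $F$ with a nonzero term, consider the terms of largest magnitude, and among them the one of largest weight. For large $T$, its absolute value exceeds twice the sum of the absolute values of all other terms. So $F$ has the sign and the magnitude of this term.

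Which term this is depends only on which $g_{F,\mu}(B)$ vanish and on comparisons between the values $\mg(g_{F,\mu}(B))+\mu\cdot\xi$. For fixed $\sigma$, a case distinction over these comparisons turns every atom into a linear formula in $\gamma(B)$ and $\xi$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:reduce}]
For each $1\le r\le M$, apply Lemma~\ref{lem:linear} to $\chi^r$ to obtain polynomials and linear formulas $\chi^r_\sigma$. Consider the statement that $\gamma=\gamma(B)$ for some $B$ at which these polynomials have signs $\sigma$. It has no free variable over $K$. A second use of the lemma therefore expresses it by a linear formula $G^r_\sigma(\gamma)$, since nonzero rationals have magnitude $0$. Define the linear predicate
\[
\Psi^r_\sigma\big((\gamma_1,\xi_1),\dots,(\gamma_k,\xi_k)\big)\equiv
\gamma_1=\dots=\gamma_k\wedge G^r_\sigma(\gamma_1)\wedge\chi^r_\sigma(\gamma_1,\xi_1,\dots,\xi_k).
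\]
For $n\ge k$, a $\Psi^r_\sigma$-sequence of length $n$ exists over $\R$ iff one exists over $\Gamma$. The latter holds iff there are a matrix $B$ with signs $\sigma$ and $\xi_1,\dots,\xi_n\in\Gamma^r$ such that $\chi^r(B,\cdot)$ holds at all increasing $k$-tuples.

Suppose that some $\Psi^r_\sigma$ is unbounded. For any $n\ge k$, take such $B$ and $\xi_i$, and choose $q^i$ and $u_i$ for each $\xi_i$ by (i). By \eqref{eq:expand} and (ii), at each increasing tuple every $P$ has the sign assigned to it in (iii). So $u_1,\dots,u_n$ is a $\Phi$-sequence in $K^d$. The existence of such a sequence is a sentence of real arithmetic, so one exists in $\R^d$. Hence $\Phi$ is unbounded.

Conversely, let $\Phi$ be unbounded, with indiscernible $\Phi$-sequence $(u_i)_{i\in\Q}$. Apply Lemma~\ref{lem:coords} to $w_i=\mon(u_i)$, and let $\xi_i$ be the vector of magnitudes of $q(w_i)$ for inner $i$. Expand $P$ at inner indices $i_1<\dots<i_k$ as in \eqref{eq:expand}. We claim that its nonzero terms have pairwise distinct magnitudes.

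Suppose that the terms for $\bar a\ne\bar a'$ had equal magnitude at one inner tuple. By indiscernibility over the non-inner elements, they would have equal magnitude at all inner tuples. Pick $s$ with $a_s\neq a'_s$ and move only $i_s$, keeping the order. The ratio of the two terms then changes by the same factor as $q_{a_s}(w_{i_s})/q_{a'_s}(w_{i_s})$. By Lemma~\ref{lem:coords}, this factor is infinite or infinitesimal, a contradiction.

The claim gives (ii), and shows that the signs in (iii) are the true signs. So $\chi^r(B,\xi_{i_1},\dots,\xi_{i_k})$ holds at all increasing inner tuples. Hence $\Psi^r_\sigma$ is unbounded for the sign vector $\sigma$ of $B$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:template}]
Take a valid template and $n\ge k$. Its comparison rules define a uniform relation on $\{1,\dots,p\}\times\{1,\dots,n\}$. This is a total preorder, because totality and transitivity involve at most three indices and $k\ge3$. Define $\xi_1(T),\dots,\xi_n(T)$ from its ranks. At an increasing $k$-tuple, a form of $\Psi$ is a polynomial in $T$. For large $T$, its sign is that of the highest class of pairs whose coefficients have a nonzero sum. This depends only on the preorder induced on the tuple, which is that of the template. So for large $T$ we have a $\Psi$-sequence of length $n$.

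Conversely, let $(\xi_i)_{i\in\Q}$ be an indiscernible $\Psi$-sequence in $K^m$. For each $\lambda\in\Lambda$, we choose a center $c_\lambda\in\{\lambda(\xi_0),\lambda(\xi_1)\}$ such that the offsets $\delta_\lambda(i)=\lambda(\xi_i)-c_\lambda$ at inner $i$ are either all zero or nonzero with pairwise distinct magnitudes. The sequence $v_i=\lambda(\xi_i)$ is constant or strictly monotone, and the constant case is clear. If $|v_l-v_j|\ge|v_j-v_i|$ for all $i<j<l$, then $|v_j-v_0|\ge2|v_i-v_0|$ for inner $i<j$. By density $v_i-v_0\ll v_j-v_0$, and we take $c_\lambda=v_0$. Otherwise, indiscernibility gives the reverse inequality for all triples, and $c_\lambda=v_1$ works symmetrically.

From now on all indices are inner. Each form of $\Psi$ splits as
\begin{equation}\label{eq:split}
\sum_s\lambda_s(\xi_{i_s})=\Big(\sum_sc_{\lambda_s}\Big)+\delta_{\lambda_1}(i_1)+\dots+\delta_{\lambda_k}(i_k).
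\end{equation}
The nonzero ones among these $k+1$ summands have pairwise distinct magnitudes. Indeed, an equality of magnitudes would hold at all increasing tuples, whereas moving a single index changes the magnitude of one offset and leaves the other summands fixed.

Fix an index $i_0$. Let $U_0$ be the real span of the centers, and $U$ the real span of the centers and the coordinates of $\xi_{i_0}$. Choose a basis $t_1\gg\dots\gg t_p$ of $U$ by Lemma~\ref{lem:scales}, taking $t_a$ from $U_0$ whenever its magnitude occurs in $U_0$. Then $p\le m+|\Lambda|$. Call the elements taken from $U_0$ \emph{constant}. By the same lemma, they form a basis of $U_0$.

Express each $t_a$ as a real combination of the centers and the coordinates of $\xi_{i_0}$, using only centers if $t_a$ is constant. Let $t_a(i)$ be the same combination for $\xi_i$. By indiscernibility, $t_1(i)\gg\dots\gg t_p(i)>0$ and $\xi_i=\sum_at_a(i)\,\omega_a$, with vectors $\omega_a\in\R^m$ that do not depend on $i$. Ordering the pairs $(a,s)$ by the magnitude of $t_a(i_s)$, for any $i_1<\dots<i_k$, gives a uniform preorder and thus a template.

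To see that it is valid, replace each $t_a(i_s)$ by $T^{\rho(a,s)}$. For constant $t_a$, this does not depend on $s$. So every center becomes a single polynomial in $T$, and \eqref{eq:split} remains an identity. Each nonzero summand originally had the sign and the magnitude of its first nonzero basis term. After the replacement, that term gives its sign for large $T$, and the rank of that term is its degree. Hence the same summand dominates, with the same sign. Every form of $\Psi$ therefore keeps its sign for large $T$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:comp}]
The co-matchings of size at least two are the $\Phi$-sequences of that length for
\[
\Phi\big((x,y),(x',y')\big)\equiv\neg I(x,y)\wedge\neg I(x',y')\wedge I(x,y')\wedge I(x',y).
\]
Apply Theorems~\ref{thm:main} and~\ref{thm:decide}.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:es}]
Let $\Phi_0\equiv\bigwedge_{j\ge1}\neg\Phi_j$. If $\Phi_0$ is unbounded, its sequences refute the Erd\H{o}s--Szekeres property for $n=k$. Otherwise, color each increasing $k$-tuple of a sequence by the least $j\ge0$ for which $\Phi_j$ holds. By Ramsey's theorem, long sequences have long monochromatic subsequences, and beyond a fixed length their color is not $0$. So the property holds iff $\Phi_0$ is not unbounded, which Theorem~\ref{thm:decide} decides.\qed
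\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHMS16} Aschenbrenner, M., Dolich, A., Haskell, D., Macpherson, D., Starchenko, S.: Vapnik--Chervonenkis density in some theories without the independence property, I. Trans. Amer. Math. Soc. 368 (2016)

\bibitem{BPR06} Basu, S., Pollack, R., Roy, M.F.: Algorithms in Real Algebraic Geometry, 2nd edn. Springer (2006)

\bibitem{BL00} Benedikt, M., Libkin, L.: Relational queries over interpreted structures. J. ACM 47(4) (2000)

\bibitem{BGLZ24} Bergstr\"a{\ss}er, P., Ganardi, M., Lin, A.W., Zetzsche, G.: Ramsey quantifiers in linear arithmetics. Proc. ACM Program. Lang. 8(POPL) (2024)

\bibitem{BMP23} Brieger, M., Mitsch, S., Platzer, A.: Uniform substitution for dynamic logic with communicating hybrid programs. In: CADE (2023)

\bibitem{BMP24} Brieger, M., Mitsch, S., Platzer, A.: Complete dynamic logic of communicating hybrid programs. arXiv:2408.05012 (2024)

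\bibitem{BLN17} Bukh, B., Loh, P.S., Nivasch, G.: Classifying unavoidable Tverberg partitions. J. Comput. Geom. 8(1) (2017)

\bibitem{BM14} Bukh, B., Matou\v{s}ek, J.: Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension 1. Duke Math. J. 163(12) (2014)

\bibitem{CD83} Cherlin, G., Dickmann, M.A.: Real closed rings II. Model theory. Ann. Pure Appl. Logic 25 (1983)

\bibitem{CLP20} Clemente, L., Lasota, S., Pi\'orkowski, R.: Timed games and deterministic separability. In: ICALP (2020). arXiv:2004.12868

\bibitem{CC79} Cousot, P., Cousot, R.: Systematic design of program analysis frameworks. In: POPL (1979)

\bibitem{DK25} Dardik, I., Kang, E.: Compositional inductive invariant inference via assume-guarantee reasoning. arXiv:2509.06250 (2025)

\bibitem{vdD98} van den Dries, L.: Tame Topology and O-minimal Structures. Cambridge University Press (1998)

\bibitem{EM56} Ehrenfeucht, A., Mostowski, A.: Models of axiomatic theories admitting automorphisms. Fund. Math. 43 (1956)

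\bibitem{GPB02} Giannakopoulou, D., P\u{a}s\u{a}reanu, C.S., Barringer, H.: Assumption generation for software component verification. In: ASE (2002)

\bibitem{Ha14} H{\aa}stad, J.: On the correlation of parity and small-depth circuits. SIAM J. Comput. 43(5) (2014)

\bibitem{La98} Lamport, L.: Composition: A way to make proofs harder. In: Compositionality: The Significant Difference. LNCS 1536. Springer (1998)

\bibitem{MS94} Marker, D., Steinhorn, C.: Definable types in o-minimal theories. J. Symb. Log. 59(1) (1994)

\bibitem{MC81} Misra, J., Chandy, K.M.: Proofs of networks of processes. IEEE Trans. Software Eng. 7(4) (1981)

\bibitem{Na13} Namjoshi, K.S.: Model checking in bits and pieces. arXiv:1309.5151 (2013)

\bibitem{OG76} Owicki, S., Gries, D.: An axiomatic proof technique for parallel programs I. Acta Informatica 6 (1976)

\bibitem{PT18} Platzer, A., Tan, Y.K.: Differential equation axiomatization: The impressive power of differential ghosts. In: LICS (2018). arXiv:1802.01226

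\bibitem{Po18} P\'or, A.: Universality of vector sequences and universality of Tverberg partitions. Preprint (2018)

\bibitem{dR01} de Roever, W.P., de Boer, F., Hannemann, U., Hooman, J., Lakhnech, Y., Poel, M., Zwiers, J.: Concurrency Verification: Introduction to Compositional and Noncompositional Methods. Cambridge University Press (2001)

\end{thebibliography}

\end{document}
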